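\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm D^b}
\newcommand{\D}{\mathrm D}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
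\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sym}{Sym}

\title{The Gieseker chamber and finiteness of walls at large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Li's stability conditions $\sigma_z$ on a smooth projective variety. We prove that a numerical class has only finitely many walls in any closed angular sector of the upper half-plane, and that the objects which are semistable somewhere in the sector form a bounded family. On every ray, Bridgeland stability at each single sufficiently large radius agrees with Bayer's polynomial stability. For a class of dimension $d$ and $\pi-\pi/d<\arg z<\pi$ it agrees with Gieseker stability, and this sector is optimal.

The key ingredient is a boundedness theorem for complexes of fixed class whose Harder--Narasimhan phases lie in an interval of length $O(1/|z|)$.
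\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Starting from Liu's work on products of curves \cite{Liu}, Li \cite{Li} constructed Bridgeland stability conditions \cite{Br07} on every smooth projective variety. They depend on a parameter $z$ in the upper half-plane, and classical notions of stability are expected to reappear as $z\to\infty$.

Xu \cite[Theorem 1.1]{Xu} proved such a statement in arbitrary dimension. For $X\subset\PP^N$ and a ray with $\pi-\pi/N<\arg z<\pi$, an object is (semi)stable in the heart along a whole tail of the ray exactly when it is a Gieseker (semi)stable sheaf. This does not exclude objects that are semistable at one large radius and unstable further out, so it does not determine the semistable objects of any single stability condition. It also leaves out the other directions, including the imaginary axis.

In this paper we remove both restrictions.

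\subsection{Main theorem}
Fix a smooth projective variety $i:X\hookrightarrow\PP^N$ with hyperplane class $H$. There is $\alpha_0>0$ such that Li's stability condition $\sigma_z=(Z_z,\sP_z)$ exists on $X$ for $\im z\ge\alpha_0$. Here
\[
Z_z(E)=-\int_Xe^{-zH}\ch(E)\frac{\td(X)}{i^*\td(\PP^N)},\qquad z=re^{i\theta},\qquad \sA_z=\sP_z((0,1]).
\]
Fix $v\in K_{\mathrm{num}}(X)$ with nonzero Hilbert polynomial, of degree $d$. (If the Hilbert polynomial vanishes, there are no semistable objects of class $v$.)

\begin{theorem}[The Gieseker chamber]\label{thm:Gieseker}
Let $\Theta\subset(0,\pi)$ be a compact interval on which $d(\pi-\theta)<\pi$. There is $R=R(v,\Theta)$ such that, for each $z=re^{i\theta}$ with $\theta\in\Theta$ and $r\ge R$, and each $E\in\Db(X)$ of class $v$,
\[
E\text{ is $\sigma_z$-(semi)stable in }\sA_z\quad\Longleftrightarrow\quad E\text{ is an $H$-Gieseker (semi)stable sheaf.}
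\]
The range of angles is optimal: if $2\le d\le\dim X$ and $d(\pi-\theta)\ge\pi$, then some Gieseker stable sheaf of dimension $d$ is not $\sigma_{re^{i\theta}}$-semistable for any large $r$.
\end{theorem}

This is one chamber in a picture that covers all angles. Put
\begin{equation}\label{eq:phi}
\delta=1-\theta/\pi,\qquad \phi_e=\phi_e(z)=1-e\delta,\qquad p_\theta(e)=-\lfloor e\delta\rfloor ,
\end{equation}
and let $\Coh^{p_\theta}(X)$ be the category of perverse coherent sheaves for $p_\theta$. If $A\in\Coh^{p_\theta}(X)$ has support of dimension $e$, then $\pi^{-1}\arg Z_{re^{i\theta}}(A)$ has a branch $\varphi_r(A)$ tending to $\phi_e+\lfloor e\delta\rfloor\in(0,1]$. Following Bayer \cite{Bayer}, a nonzero $E\in\Coh^{p_\theta}(X)$ is \emph{polynomially (semi)stable} if each proper subobject $A\ne0$ satisfies $\varphi_r(A)<(\le)\,\varphi_r(E)$ for $r\gg0$. The threshold in this definition may depend on $A$.

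\begin{theorem}[Finiteness of walls]\label{thm:walls}
Let $\Theta\subset(0,\pi)$ be any compact interval, and let $\Sigma=\{z:\arg z\in\Theta,\ \im z\ge\alpha_0\}$.
\begin{enumerate}
\item The objects of class $v$ that are $\sigma_z$-semistable in $\sA_z$ for some $z\in\Sigma$ form a bounded family.
\item The sector $\Sigma$ is a finite union of semialgebraic sets, on each of which the sets of $\sigma_z$-semistable and of $\sigma_z$-stable objects of class $v$ are constant.
\item For every $\theta\in(0,\pi)$ there is $R$ such that, for each $r\ge R$, the $\sigma_{re^{i\theta}}$-(semi)stable objects of class $v$ are exactly the objects of class $v$ that are shifts of polynomially (semi)stable objects of $\Coh^{p_\theta}(X)$.
\end{enumerate}
\end{theorem}

The critical angles, where $e\delta\in\mathbb Z$ for some $1\le e\le\dim X$, are allowed. In particular the theorem covers the usual large volume limit $\theta=\pi/2$. Along the way we prove Xu's conjecture on limiting hearts \cite[Conjecture 3.21]{Xu}; see Corollary~\ref{cor:hearts}.

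Both theorems follow from the next one, applied to the direct sum of a destabilizing subobject and its quotient.

\begin{theorem}\label{thm:narrow}
Let $\Sigma$ be as above and $M>0$. There is $R>0$ with the following property. The objects of class $v$ whose $\sigma_z$-HN phases lie in a subinterval of $[-1,2]$ of length $M/|z|$, for some $z\in\Sigma$ with $|z|\ge R$, form a bounded family.
\end{theorem}

To prove it, we approximate such an object $E$ by members of bounded families, with an error whose mass has smaller order of growth in $r$ at each step. Two tools make this possible.

The first is a reduction of dimension for arbitrary complexes. An object of mass $o(r^{k+1})$ is annihilated by forms of degree $o(r)$, and so a general projection to $\PP^k$ changes its phases by $o(1)$ (Proposition~\ref{prop:projection}).

The second is a differential inequality. If the class and the mass of an object are close to those of a projectively flat bundle at one point, they remain close at all points of comparable size (Lemma~\ref{lem:Gronwall}). This lets us move an object into the sector where sheaves lie in the heart. The first approximation then comes from the boundedness theorem for reflexive sheaves, and the later ones from Grothendieck's lemma.

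The proof is by contradiction and gives no explicit value of $R$. We do not prove uniformity as $\Theta$ approaches $0$ or $\pi$. In particular, we do not decide whether there are finitely many walls in the whole half-plane $\im z\ge\alpha_0$.

\subsection{Related works}
The closest work is \cite{Xu}. It announces a comparison at individual radii for a sequel, which was not available to us. Theorem~\ref{thm:narrow} should be compared with \cite[Theorem 7.1]{Xu}, which treats subobjects of a family of sheaves already known to be bounded, in the sector $\pi-\pi/N<\theta<\pi$. We use Xu's bound of multiplicities by mass. We also adapt Xu's method of estimating phases of bounded sheaves by degeneration to a linear subspace, and Xu's use of Hom vanishing for objects of small mass. Finite projections in boundedness proofs go back to Simpson \cite{Simpson}.

The inequality in Proposition~\ref{prop:family} is Liu's quadratic inequality \cite[Lemma 5.7]{Liu}. Cheng and Feyzbakhsh \cite[\S2]{CF} used it to bound the Bridgeland metric by the hyperbolic metric. The maximal rank argument in Lemma~\ref{lem:order} is classical in the theory of linear spaces of matrices \cite{Flanders}.

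On surfaces, the large volume limit and bounds for walls are due to Bridgeland, Bayer, Lo--Qin and Maciocia \cite{Br08,Bayer,LQ,Maciocia}. For threefolds, see Toda's limit stability \cite{Toda} and the study of asymptotic walls in \cite{JM,JLMM}. Boundedness for one fixed $\sigma_z$ is proved in \cite{LLL}.

\subsection{Conventions and Notations}
We work over $\mathbb C$, functors are derived, and stability conditions satisfy the support property. We write $\HH$ for the upper half-plane and $\fib=\cone[-1]$. The symbols $\sH^q$, $\tau_{\le q}$ and $\D^{\le q}$ refer to the standard $t$-structure.

The dimension of a complex is that of its support. A \emph{$k$-point} is a scheme point whose closure has dimension $k$. A property holds \emph{off dimension $k$} if it holds outside a closed set of dimension at most $k$. If $T\in\Db(\PP^n)$ and $\dim T\le k$, we put
\[
\deg_kT=\sum_q\sum_{\eta\text{ a $k$-point}}\operatorname{length}(\sH^q(T)_\eta)\deg\overline{\{\eta\}}.
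\]
A form $g$ of degree $a$ \emph{kills} $T$ if $g:T(-a)\to T$ is zero. In that case, by naturality, every morphism $P\to T$ factors through $\cone(g:P(-a)\to P)$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:mass} controls masses under deformation, and Section~\ref{sec:projection} controls phases under projection. Section~\ref{sec:tame} studies the objects that behave like sheaves to leading order. Section~\ref{sec:bounded} proves the boundedness theorem on projective space, and Section~\ref{sec:X} deduces the three theorems on $X$.

\section{Preliminary}\label{sec:prelim}

\subsection{Phases and masses}
Fix a stability condition. The \emph{phases} of $T$ are those of its HN factors, $\phi^\pm(T)$ are the extreme ones, and $m(T)$ is the mass. We write $T^{>c}\to T\to T^{\le c}$ for HN truncation. Summing over the HN factors $A$ of $T$, put
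\[
\ell_c(T)=\sum_{c<\phi(A)\le c+1}|Z(A)|\sin\pi(\phi(A)-c).
\]

\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item The functions $\ell_c$ and $m$ are additive on direct sums and subadditive in triangles.
\item Let $T$ be an iterated extension of objects with phases $\ge a$ and of objects of total mass $M$. Then $m(T^{\le a-\eta})\le2M/\eta$ for $0<\eta\le\frac12$. The symmetric statement holds for upper bounds.
\item If the phases of $T$ lie in an interval of length $\lambda<1$, then $\cos(\pi\lambda/2)\,m(T)\le|Z(T)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\ell_c(T)$ is $\im(e^{-i\pi c}Z)$ of the zeroth cohomology of $T$ in the heart $\sP((c,c+1])$. Subadditivity follows from the long exact sequence, and $m=\frac\pi2\int\ell_c\,dc$; compare \cite[Proposition 3.3]{Ikeda}. For (2), sum $\ell_c$ over $c=a-1-\eta/2-j/2$, $j\ge0$. For (3), project to the middle ray.
\end{proof}

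\subsection{Stability conditions on products and on projective space}
Let $C$ be an elliptic curve and $H_j$ a fibre of the $j$-th projection of $C^n$. Let $\Lambda_n$ be the lattice of the numbers $v_I(T)=\int\prod_{j\in I}H_j\ch_{n-|I|}(T)$. For $\bw\in\mathbb C^n$ put
\[
Z_\bw(T)=-\int_{C^n}e^{-\sum w_jH_j}\ch(T)=-\sum_Iv_I(T)\prod_{j\in I}(-w_j).
\]

\begin{theorem}\label{thm:product}
For $z\in\HH$ there is a stability condition on $C^n$ with respect to $\Lambda_n$ whose charge is $Z_{(z,\dots,z)}$ \textup{(\cite{Liu}, \cite[Theorem 4.5]{LMPSZ}, \cite[Proposition 4.5]{LLL})}. For any stability condition with respect to $\Lambda_n$, the skyscraper sheaves are stable of a common phase \cite{FLZ}. This phase and the charge determine the stability condition \cite[Theorem 1.1]{LMPSZ}. Moreover $\phi^+(T(-H_j))\le\phi^+(T)$ for all $T$ \cite[Lemma 2.3]{Li}.
\end{theorem}

\begin{theorem}[{\cite[Corollary 2.2.2, Theorem 3.5.1]{Pol}}]\label{thm:Pol}
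A numerical stability condition on a smooth projective variety $Y$ is invariant under $\operatorname{Pic}^0(Y)$ and $\operatorname{Aut}^0(Y)$. Let $g:Y'\to Y$ be finite with $Y'$ smooth, and suppose that $g_*\cO_{Y'}\otimes\sP(\phi)\subset\sP([\phi,\infty))$ for all $\phi$. Then the charge $Z\circ g_*$ and the slices $\{T:g_*T\in\sP(\phi)\}$ form a stability condition on $Y'$.
\end{theorem}

Let $\varpi:C^n\to\Sym^n(C/\pm1)=\PP^n$ be the quotient map. By definition \cite[Theorem 6.3]{Li}, an object $T$ on $\PP^n$ is $\sigma_z$-semistable of phase $\phi$ if $\varpi^*T$ is so at $\bw=(2z,\dots,2z)$, with skyscrapers of phase $1$. The charge is
\[
Z_z(T)=-\sum_jb_j(T)(-z)^j,\qquad b_j(T)=\tfrac1{j!}H^j\ch_{n-j}(T).
\]
By Riemann--Roch, the Hilbert polynomial of $T$ is
\begin{equation}\label{eq:RR}
P_T(x)=\Bigl(\frac{\partial_x}{1-e^{-\partial_x}}\Bigr)^{n+1}\sum_jb_j(T)x^j .
\end{equation}
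On $X$, the charge, semistability and phase of $E$ are defined to be those of $i_*E$ \cite[Theorem 6.5]{Li}. On $\PP^n$ put
\[
\DD_k=R\mathscr Hom(-,\cO)[n-k],\qquad \|T\|=\sum_{j=0}^n\sum_qh^q(T(j)).
\]

\begin{theorem}\label{thm:Pn}
The following hold on $\PP^n$. Statements \textup{(1)} and \textup{(2)} also hold on $C^n$ for $\bw=(z,\dots,z)$.
\begin{enumerate}
\item The sheaf $\cO$ is semistable of phase $\phi_n(z)$. Every sheaf has phases in $[-n,1]$, and $\sP_z((0,1])\subset\D^{[-n,0]}$.
\item The functor $\DD_k$ takes $\sP_z(\phi_k(z)+x)$ to $\sP_{-\bar z}(\phi_k(-\bar z)-x)$ and preserves mass.
\item The ratio $\|T\|/m_{\sqrt{-1}}(T)$ is bounded independently of $T$.
\item Fix $\theta\in(\pi-\pi/n,\pi)$. The ratio $r^k\deg_kT/m_{re^{i\theta}}(T)$ is bounded independently of $r\ge1$ and of $T$ with $\dim T\le k$.
\item Let $\mathcal E\in\Db(\PP^n\times\mathbb A^1)$. If the phases of $\mathcal E_0$ lie in an open interval of length less than $1$, then those of $\mathcal E_t$ lie in the same interval for some $t\ne0$.
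\end{enumerate}
\end{theorem}

For (1), see \cite[Lemmas 2.9 and 3.3]{Xu}; line bundles on $C^n$ are always stable \cite[Corollary 2.16]{FLZ}, so the phase of $\cO$ follows by continuity. Statement (2) is \cite[Lemma 3.16]{Xu}. Statement (3) is the mass--Hom bound \cite[Theorem 1.3]{LLL}, applied to each HN factor. Statement (4) is \cite[Theorem 5.3]{Xu}, applied to $\varpi^*T$. Statement (5) follows from \cite[Propositions 3.3.2 and 5.0.1, Lemma 3.5.2]{AP} as in \cite[Lemma 6.6]{Xu}, after moving $z$ slightly to a rational point.

\subsection{Bounded families and perverse coherent sheaves}
Let $p:\{0,\dots,n\}\to\mathbb Z$ satisfy $p(e)-1\le p(e+1)\le p(e)$, and put $\bar p(e)=-e-p(e)$. By \cite{AB} there is a bounded $t$-structure with
\[
\D^{p,\le0}=\{F: q\le p(\dim\sH^q(F))\text{ whenever }\sH^q(F)\neq0\},\qquad \D^{p,\ge0}=\DD_0(\D^{\bar p,\le0}).
\]
Its heart is $\Coh^p$. The truncations commute with restriction to open sets and with closed pushforward. An object of $\Coh^p$ of dimension $e$ is concentrated in degree $p(e)$ at all $e$-points, so its Hilbert polynomial has degree $e$.

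Consider a set of complexes on $\PP^n$ with cohomology in a fixed finite range of degrees. It is a bounded family if and only if its cohomology sheaves form a bounded family. By Beilinson's resolution, this holds if and only if $\|\cdot\|$ is bounded on it. Boundedness is preserved by cones, summands, duals and torsion filtrations. It is also preserved by perverse truncation: spread out the truncation at a generic point of the parameter space, and use generic flatness and noetherian induction.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item \textup{(Grothendieck; \cite[Lemma 1.7.9]{HL})} Given a bounded family of $k$-dimensional sheaves, their pure $k$-dimensional quotients with slope bounded above form a bounded family.
\item \textup{(\cite{Maruyama}, \cite[Theorem 4.4]{Langer})} The reflexive sheaves on $\PP^n$ with fixed rank and $c_1$, with $\mu_{\max}$ bounded above and $\ch_2$ bounded below, form a bounded family.
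\end{enumerate}
\end{theorem}

\section{Deformations and control of mass}\label{sec:mass}

\subsection{One parameter for each factor}
Fix an index $j$. Let $Z^\dagger_\bw$ be obtained from $Z_\bw$ by replacing $w_j$ with $\bar w_j$.

\begin{proposition}\label{prop:family}
There is a continuous family of stability conditions $\sigma_\bw$ on $C^n$, for $\bw\in\HH^n$, with charge $Z_\bw$ and skyscrapers of phase $1$. Every $\sigma_\bw$-semistable object $A$ satisfies $|Z_\bw^\dagger(A)|\le|Z_\bw(A)|$.
\end{proposition}
\begin{proof}
The set of $\bw\in\HH^n$ for which $\sigma_\bw$ exists is open and nonempty. On this set the family is continuous, by uniqueness and the deformation theorem.

Consider three operations on the $j$-th factor: twisting by $\pm H_j$, the Fourier--Mukai transform, and induction along multiplication $[a]$. The last is allowed by Theorem~\ref{thm:Pol}, because $[a]_*\cO$ is a sum of line bundles in $\operatorname{Pic}^0$. Up to a scalar factor in the charge, they replace $w_j$ by $w_j\pm1$, $-1/w_j$ and $a^2w_j$. These maps generate $\mathrm{PSL}_2(\mathbb Q)$, whose orbits in $\HH$ are dense. So $\sigma_\bw$ exists for all $\bw$.

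The objects $[a]_*[a]^*T$ and $T$ have the same phases. Hence the last assertion of Theorem~\ref{thm:product} shows that $\phi_\bw^+(T)$ does not increase when $a^{-2}$ is added to $w_j$. Letting $a\to\infty$ gives $\im(\partial_jZ_\bw(A)/Z_\bw(A))\le0$ for semistable $A$.

As a function of $w_j$, the charge of $A$ is affine. If it is constant there is nothing to prove. Otherwise it has a root $t\neq w_j$, and we have shown that $\im t\le\im w_j$. Applying twists, Fourier--Mukai transforms and the functors $[a]_*$ to $A$ gives the same inequality for $(\gamma t,\gamma w_j)$, for all $\gamma\in\mathrm{PSL}_2(\mathbb Q)$ with $\gamma t\ne\infty$. This is impossible for two distinct points of $\HH$. So $\im t\le0$, which means $|\bar w_j-t|\le|w_j-t|$.
\end{proof}

Let $w_j$ move along a path, and put $\alpha=\im w_j$. Then $\dot Z=\dot w_j(Z-Z^\dagger)/2i\alpha$. Stable objects remain stable nearby and mass is subadditive. So the upper right derivative of the mass satisfies
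\begin{equation}\label{eq:dm}
D^+m(T)\le\sum_A|Z(A)|\re\Bigl(\frac{\dot w_j}{2i\alpha}\Bigl(1-\frac{Z^\dagger(A)}{Z(A)}\Bigr)\Bigr),
\end{equation}
where $A$ runs over the stable factors of the HN factors of $T$. Thus $m(T)$ is nondecreasing in $\alpha$, and $\log m(T)$ is $1$-Lipschitz in $w_j$ for the hyperbolic metric. In the same way $\pi\phi^\pm(T)$ are $1$-Lipschitz.

\begin{lemma}\label{lem:fibres}
Let $\bw=(\bw',w_n)$ with $\alpha=\im w_n\ge1$, and let $\jmath_x:C^{n-1}\to C^n$ be the fibre over $x\in C$. Then $\jmath_{x*}$ takes $\sigma_{\bw'}$-semistable objects to $\sigma_\bw$-semistable objects of the same phase and charge. For every $T$ and $\eta>0$, all but finitely many $x$ satisfy
\[
m_{\bw'}(\jmath_x^*T)\le m_\bw(T)/\alpha+\eta .
\]
\end{lemma}
\begin{proof}
Twisting by $-H_n$ changes phases by less than $1$. So Theorem~\ref{thm:Pol} applies to $\jmath_x$, and uniqueness gives the first claim.

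Let $D$ be the sum of $l$ distinct fibres. By \eqref{eq:dm}, $D^+\log m\le(\dot\alpha+|\dot w_n|)/2\alpha$. The geodesic from $w_n$ to $w_n+l$ has length $s$ with $\sinh(s/2)=l/2\alpha$. Integrating along it gives $m_\bw(T(-D))\le e^{s/2}m_\bw(T)\le(1+l/\alpha)m_\bw(T)$. Hence the masses of the $l$ restrictions add up to at most $(2+l/\alpha)m_\bw(T)$. Let $l\to\infty$.
\end{proof}

\subsection{Sequences}\label{sec:sequences}
From here to the end of Section~\ref{sec:bounded} we work with sequences indexed by $\nu\in\mathbb N$, and suppress the index. Fix a nonprincipal ultrafilter on $\mathbb N$. All assertions are meant for almost all $\nu$, and limits, $O(\cdot)$ and $o(\cdot)$ are taken along the ultrafilter. This only spares us from passing to subsequences. A \emph{constant} is a number independent of $\nu$; the letter $\eps$ always denotes a positive constant.

Fix a sequence $r\to\infty$. A point $w\in\HH$ is \emph{admissible} if $w/r$ stays in a compact subset of $\HH$, and a tuple is admissible if its entries are. The point $z$ is admissible, and phases and masses refer to $z$ unless stated otherwise. Thus $\delta$ is bounded away from $0$ and $1$. We write
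\[
x\preceq y\ \text{ if }x\le y+O(1/r),\qquad x\approx y\ \text{ if }x\preceq y\preceq x,\qquad x\prec y\ \text{ if }r(y-x)\to+\infty .
\]
For any $x,y$, either $x\preceq y$ or $y\prec x$.

An \emph{object} is a sequence of complexes with cohomology in a fixed finite range of degrees. With termwise operations, objects form a triangulated category. An object is \emph{bounded} if its terms lie in a bounded family. It has \emph{bounded class} if all $b_j$ are $O(1)$. It is \emph{narrow of phase $\phi$} if it is zero or $\phi^+\approx\phi^-\approx\phi$. The bounded objects form a thick subcategory, and so do
\[
\sM_k=\{T:m(T)=O(r^k)\}\ \subset\ \sN_k=\{T:m(T)=o(r^{k+1})\}.
\]
Isomorphism \emph{modulo} a thick subcategory means isomorphism in the Verdier quotient.

\begin{lemma}\label{lem:basic}
On $\PP^n$ the following hold.
\begin{enumerate}
\item Masses at two admissible points differ by a bounded factor. For $|a|\le r$, twisting by $\cO(a)$ changes phases by $O(|a|/r)$.
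\item $r^jb_j(T)=O(m(T))$.
\item $\|T(a)\|=O(m(T))$, uniformly for $|a|\le r$. In particular, objects of $\sM_0$ are bounded.
\item Objects of $\sN_k$ have dimension at most $k$, and $\sN_{-1}=0$. Objects of $\sM_k$ have $\deg_k=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Lipschitz bounds give (1). So the polynomial $w\mapsto Z_w(T)$ is $O(m(T))$ on the disc $|w-ir|\le r/2$, which gives (2). For (3), use Theorem~\ref{thm:Pn}(3) and $m_i(T(a))=m_{-a+i}(T)\le m_{-a+ir}(T)$. Finally, (4) follows from (1) and Theorem~\ref{thm:Pn}(4).
\end{proof}

\subsection{Propagation of the mass excess}

\begin{definition}
Let $\xi>0$. An object $V$ on $C^k$ is \emph{$\xi$-balanced} if there are real numbers $\rho>0$ and $\mu=O(1)$ such that $L(\bw)=-\rho\prod_j(\mu-w_j)$ satisfies:
\begin{enumerate}
\item[(a)] $Z_\bw(V)=L(\bw)+O(\xi)$ for all $\bw\in\mathbb C^k$ with $|w_j|=O(r)$;
\item[(b)] $m_\bw(V)\le|L(\bw)|+O(\xi)$ for some admissible $\bw$.
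\end{enumerate}
\end{definition}

The argument for Lemma~\ref{lem:basic}(2) shows that this property is unchanged by extension with objects of mass $O(\xi)$.

\begin{lemma}\label{lem:Gronwall}
If $V$ is $\xi$-balanced, then \textup{(b)} holds at every admissible $\bw$. Consequently, the $\sigma_\bw$-HN factors of $V$ whose phases have distance at least $\eps$ from $\pi^{-1}\arg L(\bw)+2\mathbb Z$ have total mass $O(\xi)$.
\end{lemma}
\begin{proof}
It suffices to move one coordinate $w_j$ at unit hyperbolic speed for a bounded time. Put $c=\dot w_j/2i\alpha$, $\lambda=L^\dagger/L$ and $x=m(V)-|L|$. Then $|c|=\frac12$ and $|\lambda|=1$. For each stable factor $A$ write
\[
Z(A)=m_Ap_AL/|L|,\qquad Z^\dagger(A)=m_Aq_AL^\dagger/|L|,\qquad m_A=|Z(A)| .
\]
Then $|p_A|=1$ and $|q_A|\le1$. By (a),
\begin{equation}\label{eq:pq}
\sum m_A(1-p_A)=x+O(\xi),\qquad\sum m_A(1-q_A)=x+O(\xi).
\end{equation}
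In particular $x\ge-O(\xi)$. For $|p|,|q|\le1$ we have
\[
1-q\bar p=(1-q)+(1-\bar p)-(1-q)(1-\bar p),\qquad |1-q||1-p|\le\re(1-p)+\re(1-q).
\]
So $|\sum m_A(1-q_A\bar p_A)|\le4|x|+O(\xi)$. The derivative of $|L|$ is $|L|\re(c(1-\lambda))$. Now \eqref{eq:dm} gives
\[
D^+x\le x\re(c(1-\lambda))+\re\Bigl(c\lambda\sum m_A(1-q_A\bar p_A)\Bigr)\le3|x|+O(\xi).
\]
Gr\"onwall's inequality proves (b). The last claim is the real part of the first equation in \eqref{eq:pq}.
\end{proof}

\section{Linear projections and phase estimates}\label{sec:projection}

\subsection{Annihilators and projections}
Let $T$ be an object on $\PP^n$ and $0\le k\le n$. We say that $T$ has \emph{$k$-order at most $a$} if, for every $(k+2)$-dimensional space $U$ of linear forms, some nonzero element of $\Sym^aU$ kills $T$. For $k=n$ the condition is empty.

\begin{lemma}\label{lem:order}
Every $T\in\sN_k$ has $k$-order $o(r)$.
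\end{lemma}
\begin{proof}
Put $M_c=\bigoplus_{j=0}^nH^*(T(c+j))$. By Lemma~\ref{lem:basic}(3) there is $a=o(r)$ such that $\dim\Sym^aU=\binom{a+k+1}{k+1}$ exceeds $\dim M_c$ for all $0\le c\le r$.

Let $0\le c\le2an$. Each $s\in M_c$ defines a linear map $e_s:\Sym^aU\to M_{c+a}$. Choose $s$ for which $e_s$ has maximal rank, and choose $0\ne g_c\in\ker e_s$. For every $s'\in M_c$ the element $g_cs'$ lies in the image of $e_s$, since otherwise $e_{s+ts'}$ would have larger rank for small $t\ne0$. So $g_cs'=hs$ for some form $h$, and $g_c^2s'=hg_cs=0$.

Thus $g_c^2:T(c)\to T(c+2a)$ annihilates all morphisms from shifts of $\cO,\dots,\cO(-n)$ to $T(c)$. By Beilinson's resolution, $T$ has a filtration with $n+1$ factors that are sums of such shifts. Removing one factor at a time, we see that $g_0^2g_{2a}^2\cdots g_{2an}^2$ kills $T$.
\end{proof}

A \emph{general projection} $f:\PP^n\dashrightarrow\PP^k$ is a composite of projections from points, each chosen outside a proper closed set that may depend on the earlier choices. It is finite on the supports of the objects considered. For such objects $f_*$ is exact and $H^*((f_*T)(c))=H^*(T(c))$. By \eqref{eq:RR} and Lemma~\ref{lem:basic}(2),
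\begin{equation}\label{eq:bj}
r^jb_j(f_*T)=r^jb_j(T)+O(m(T)/r).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\iota:\PP^e\to\PP^n$ be a linear embedding. If $G$ is narrow of phase $\psi$, then so is $\iota_*G$.
\end{lemma}
\begin{proof}
We may assume that $e=n-1$ and that $G$ is semistable. By projective invariance we may also assume that $\iota\varpi=\varpi\jmath_0$. By Lemma~\ref{lem:fibres}, $A=\jmath_{0*}\varpi^*G$ is semistable of the same phase, and $\iota_*G$ is a summand of $\varpi_*A$. For semistable $B$ we have $\Hom(B,\varpi_*A)=\Hom(\varpi^*B,A)$ and $\Hom(\varpi_*A,B)=\Hom(A,\varpi^*(B(n+1)))$. Take for $B$ the extreme HN factors of $\varpi_*A$.
\end{proof}

\begin{proposition}\label{prop:projection}
Let $f:\PP^n\dashrightarrow\PP^k$ be a general projection.
\begin{enumerate}
\item If $T$ has $k$-order at most $a$, where $1\le a=o(r)$, then the phases of $f_*T$ lie in $[\phi^-(T)-O(a/r),\,\phi^+(T)+O(a/r)]$.
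\item If $T\in\sN_k$, this holds with error $o(1)$ for all HN truncations of $T$ at once, and $m(f_*T)\le(1+o(1))m(T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The hypothesis passes to direct images, so it suffices to treat one projection $f([x:y])=[x]$ to $\PP^{n-1}$. Let $g\neq0$ be a form of degree $a$ killing $T$, and choose the centre outside $Y=\{g=0\}$. For $G$ on $\PP^{n-1}$, regard $G_Y=f^*G\otimes\cO_Y$ as an object on $\PP^n$.

Let $G$ be the first HN factor of $f_*T$, of phase $\psi$. The hypersurfaces $Y_t=\{g(tx,y)=0\}$ avoid the centre. For $t\ne0$, the object $G_{Y_t}$ is a projective transform of $G_Y$. The object $G_{Y_0}$ is filtered by $\iota_*G(-j)$ for $0\le j<a$, where $\iota$ is the inclusion of $\{y=0\}$. Lemma~\ref{lem:linear} and Theorem~\ref{thm:Pn}(5) give $\phi^-(G_Y)\ge\psi-O(a/r)$.

By adjunction there is a nonzero map $f^*G\to T$ on the complement of the centre. It factors through $G_Y$, because $g$ kills $T$. Hence $\psi\le\phi^+(T)+O(a/r)$. The lower bound follows by duality, since $\DD_k(f_*T)\cong f_*(\DD_kT)(-1)$.

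(2) Apply Lemma~\ref{lem:order} to the direct sum of the HN factors of $T$, and (1) to each factor. The mass bound then follows from \eqref{eq:bj} and Lemma~\ref{lem:mass}.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $S\in\sN_k$, and let $F$ be bounded.
\begin{enumerate}
\item If $F\in\D^{\le0}$ and $\Hom(F,S)\ne0$, then $\phi^+(S)\ge\phi_k-o(1)$.
\item If $\DD_kF\in\D^{\le0}$ and $\Hom(S,F)\ne0$, then $\phi^-(S)\le\phi_k+o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), $F$ is an iterated extension of objects $\cO(c)[j]$ with $c=O(1)$ and $j\ge0$. So there is a nonzero map from some $\cO_{\PP^k}(c)[j]$ to $f_*S$, and its source has phase $\approx\phi_k+j$. Apply Proposition~\ref{prop:projection}. Statement (2) is dual.
\end{proof}

\subsection{Phases of bounded objects}

\begin{lemma}\label{lem:ci}
If $Y$ is an $e$-dimensional complete intersection of forms of bounded degree, then $\cO_Y$ is narrow of phase $\phi_e$. A bounded sheaf $G$ of dimension at most $e$ has $\phi^-(G)\succeq\phi_e$.
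\end{lemma}
\begin{proof}
Choose coordinates $[x:y]$, with $x=(x_0,\dots,x_e)$, such that $Y$ misses $\{x=0\}$. Replacing $x$ by $tx$ in the equations gives a flat family. The structure sheaf of its special fibre is filtered by sheaves $\cO_{\PP^e}(-j)$ with $j=O(1)$. Apply Lemma~\ref{lem:linear} and Theorem~\ref{thm:Pn}(5).

The sheaf $G$ is an $\cO_Y$-module for some such $Y$. Resolve it for $n+1$ steps by sums of bounded twists of $\cO_Y$. What remains is a sheaf shifted by $n+1$, which has phases at least $1$.
\end{proof}

\begin{proposition}\label{prop:truncation}
Let $F$ be bounded and $\psi=O(1)$.
\begin{enumerate}
\item There are triangles $F^{\succeq\psi}\to F\to F^{\prec\psi}$ and $F^{\succ\psi}\to F\to F^{\preceq\psi}$ of bounded objects, whose outer terms have phases as indicated. They are perverse truncations.
\item We have $\phi^-(F)\succeq\psi$ if and only if $\phi_{\dim\sH^q(F)}-q\succeq\psi$ whenever $\sH^q(F)\ne0$.
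\item The object $F$ has a filtration with bounded narrow factors of phases $\psi_1\succ\dots\succ\psi_l$, supported in the support of $F$. A factor of dimension $e$ has phase $\approx\phi_e+j$ with $j\in\mathbb Z$. In particular $F\in\sM_{\dim F}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p(e)$ be the largest integer with $\phi_e-p(e)\succeq\psi$. Since $0<\delta<1$, this is a perversity. Take the triangle $F'\to F\to F''$ with $F'\in\D^{p,\le0}$ and $F''\in\D^{p,\ge1}$. Lemma~\ref{lem:ci}, applied to cohomology sheaves, gives $\phi^-(F')\succeq\psi$. Applied at $-\bar z$ to $\DD_0F''\in\D^{\bar p,\le-1}$, it gives
\[
\phi^+(F'')\preceq\max_e\,(\phi_e-p(e)-1)\prec\psi .
\]
The second triangle is obtained with $\succ$ in place of $\succeq$. If $\phi^-(F)\succeq\psi$, the map $F\to F''$ vanishes, so $F''=0$. This proves (1) and (2).

For (3), truncate at each of the finitely many relevant numbers $\phi_e+j$. By (2), nothing lies between two consecutive ones. Each factor lies in a perverse heart, so the degree of its Hilbert polynomial equals its dimension. This determines its phase modulo $\mathbb Z$ and bounds its mass.
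\end{proof}

\begin{remark}\label{rem:local}
We call $(F^{\succeq\psi})^{\preceq\psi}$ the \emph{narrow part} of $F$ at $\psi$. A morphism in either direction between $F$ and a narrow object of phase $\psi$ induces one with $F$ replaced by its narrow part.

The truncations above are local. So if $F$ agrees off dimension $k$ with a bounded narrow object of phase $\psi$, then $F$ is isomorphic to its narrow part modulo $\sM_k$. Similarly, a bounded sheaf $G$ of dimension $e$ agrees with its narrow part at $\phi_e$ wherever $\DD_eG$ is a sheaf. This holds off dimension $e-1$, and off dimension $e-2$ if $G$ is pure.
\end{remark}

\begin{corollary}\label{cor:hearts}
Suppose that $e\delta\notin\mathbb Z$ for $1\le e\le n$. A fixed complex on $\PP^n$ or $C^n$ lies in $\sP_{re^{i\theta}}((0,1])$ for all large $r$ if and only if it lies in $\Coh^{p_\theta}$.
\end{corollary}
\begin{proof}
A sheaf $G$ on $C^n$ is a quotient of $\varpi^*\varpi_*G$. Iterating this $n+1$ times extends the second claim of Lemma~\ref{lem:ci}, and hence Proposition~\ref{prop:truncation}, to $C^n$. A complex lies in $\Coh^{p_\theta}$ exactly when the phases of its narrow factors have limits in $(0,1]$. By hypothesis, a factor with integral limit is zero-dimensional, so its phase is exactly that integer.
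\end{proof}

\section{Tame objects}\label{sec:tame}

Fix $1\le k\le n$, and put $y(T)=\im(e^{-i\pi\phi_k}Z(T))$.

\begin{definition}
An object $T\in\sM_k$ is \emph{concentrated} if, for every $\eps$, its HN factors with $|\phi-\phi_k|>\eps$ have total mass $o(r^k)$. It is \emph{tame} (of level $k$) if moreover $b_j(T)=o(r^{k-j})$ for all $j<k$.
\end{definition}

By Lemma~\ref{lem:mass}(2), tameness depends only on the isomorphism class modulo $\sN_{k-1}$. It is preserved by general projection to $\PP^k$, and $\DD_k$ turns it into tameness at $-\bar z$. Bounded sheaves of dimension at most $k$ are tame. A tame object has mass $b_k|z|^k+o(r^k)$, so it lies in $\sN_{k-1}$ exactly when $b_k=0$.

The following criterion is immediate from $y(T)=\sum|Z(A)|\sin\pi(\phi(A)-\phi_k)$.
\begin{itemize}
\item[$(*)$] Let $T\in\sM_k$ with $y(T)=o(r^k)$, and let $\gamma<1$ be a constant. Suppose that, for every $\eps$, the phases of $T$ lie in $[\phi_k-\eps,\phi_k+\gamma]$ apart from mass $o(r^k)$. Then $T$ is concentrated. The same holds for the intervals $[\phi_k-\gamma,\phi_k+\eps]$.
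\end{itemize}

\begin{lemma}[Transport]\label{lem:transport}
Let $T\in\sM_k$ have phases within $\frac18$ of $\phi_k$. Suppose that $\varpi^*f_*T$ is $\xi$-balanced for general $f:\PP^n\dashrightarrow\PP^k$. Let $w$ be admissible and $\eps\le\frac18$. Then a bounded number of HN truncations at admissible points, each discarding mass $O(\xi)$, turns $T$ into an object whose $\sigma_w$-phases are within $\eps$ of $\phi_k(w)$.
\end{lemma}
\begin{proof}
The hypothesis on $f_*T$ survives such truncations, by Proposition~\ref{prop:projection}(2). Subdividing a path from $z$ to $w$, we may therefore assume that the $\sigma_w$-phases of $T$ are within $\frac14$ of $\phi_k(w)$.

Work at $w$. Let $A\to T\to B$ be the truncation at $\phi_k+\eps$, and put $c=\phi_k+\eps/2$. Proposition~\ref{prop:projection} and \eqref{eq:bj} give $m(A)=O(\ell_c(f_*A))$ and $\ell_c(f_*B[-1])=0$. So $\ell_c(f_*A)\le\ell_c(f_*T)$, which is $O(\xi)$ by Lemma~\ref{lem:Gronwall}. The part of $T$ below $\phi_k-\eps$ is treated symmetrically.
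\end{proof}

If $T$ is tame and $b_k(T)>0$, then after one truncation the lemma applies with $\mu=0$ and some $\xi=o(r^k)$. Indeed, $m(f_*T)\le b_k(T)|z|^k+o(r^k)$, and $v_I(\varpi^*f_*T)$ is a fixed multiple of $b_{|I|}(f_*T)$.

\begin{proposition}\label{prop:tame}
\begin{enumerate}
\item Direct summands of tame objects are tame.
\item At every $k$-point, a tame object has cohomology only in degree $0$.
\item Let $0<\gamma<1$ be a constant, and let $u:A\to B$ be a morphism of tame objects in the heart $\sP((\phi_k-\gamma,\phi_k-\gamma+1])$. Then its kernel, image and cokernel are tame. At $k$-points they are the kernel, image and cokernel of $\sH^0(u)$.
\item If a morphism of tame objects is an isomorphism at all $k$-points, then its cone lies in $\sN_{k-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $A\oplus B$ be tame; we may assume that $b_k(A\oplus B)>0$. Clearly $A$ is concentrated. Truncation commutes with direct sums. So Lemma~\ref{lem:transport} gives $\im(e^{-i\pi\phi_k(w)}Z_w(A))=o(r^k)$ for all admissible $w$. The polynomial $Q(\zeta)=\lim r^{-k}Z_{r\zeta}(A)$ therefore has $Q(\zeta)/\zeta^k$ real on $\HH$. This function must be constant, and $A$ is tame.

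(2) Let $T$ be tame with $b_k(T)>0$. Transport it to a point $w$ with $\phi_k(w)=\frac12$. The result lies in $\D^{\le0}$ and agrees with $T$ off dimension $k-1$. The same applies to $\DD_kT$. At a $k$-point, $\sH^q(\DD_kT)$ is the Matlis dual of $\sH^{-q}(T)$, and the claim follows.

(3) Let $K$, $I$, $J$ be the kernel, image and cokernel. Since $I$ is a quotient of $A$ and a subobject of $B$, Lemma~\ref{lem:mass} shows that it lies in $\sM_k$ and is concentrated. Then $K\in\sM_k$ and $y(K)=o(r^k)$. Also $K^{>\phi_k+\eps}\in\sN_{k-1}$, because $K\subset A$. So $K$ is concentrated by $(*)$, and likewise $J$. Thus $K\oplus I$ and $I\oplus J$ are tame, and (1) applies. The last claim follows from (2).

(4) Pass to zeroth cohomology in a heart as in (3). The kernel and cokernel are tame with $b_k=0$.
\end{proof}

For a tame object $T$, let $\mathrm{Ann}(T)$ be the space of forms of degree $\deg_kT=O(1)$ that annihilate $\sH^0(T)$ at all $k$-points. It contains the appropriate products of equations of cones over the $k$-dimensional components of the support. So its common zero locus has dimension at most $k$, and it meets $\Sym^{\deg_kT}U$ nontrivially for every $(k+2)$-dimensional space $U$ of linear forms.

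\begin{proposition}\label{prop:factor}
Let $T$ be tame with $\phi^+(T)\le\phi_k+\delta/2$. Let $F$ be bounded, and let $u:F\to T$.
\begin{enumerate}
\item If $F\in\D^{\le0}$ and $\sH^0(u)$ vanishes at all $k$-points, then $u=0$.
\item If $F\in\D^{\le0}$, then $u$ factors through a bounded quotient sheaf of $\sH^0(F)$ of dimension at most $k$.
\item If $\dim\tau_{\ge1}F\le k$, then $u$ factors through a bounded object of dimension at most $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose $\cO(c)^{\oplus l}\to F$ surjective on $\sH^0$, with $c,l=O(1)$. Its cone lies in $\D^{\le-1}$ and has no maps to $T$, by Corollary~\ref{cor:gap}. So we may assume that $F=\cO(c)$.

Then $u$ corresponds to a map $\cO_{\PP^k}(c)\to f_*T$ that vanishes at the generic point. It factors through $(f_*T)^{>\phi_k-1/2}$. By Proposition~\ref{prop:tame}(3), its image $I$ in $\sP((\phi_k-\frac12,\phi_k+\frac12])$ lies in $\sN_{k-1}$. Also $\phi^+(I)\le\phi_{k-1}-\delta/2+o(1)$. By Corollary~\ref{cor:gap} the map to $I$ is zero.

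(2) Let $G$ be the quotient of $\sH^0(F)$ by the ideal generated by $\mathrm{Ann}(T)$. By (1), $u$ vanishes on $K=\fib(F\to G)\in\D^{\le0}$.

(3) Form $K$ as in (2) from $\tau_{\le0}F$. Then $u$ factors through $\cone(K\to F)$.
\end{proof}

\section{Narrow implies bounded}\label{sec:bounded}

\begin{theorem}\label{thm:sequence}
On $\PP^n$, every narrow object with bounded class is bounded.
\end{theorem}

We first construct a bounded approximation in the two top dimensions. We then improve it one dimension at a time.

\subsection{The two top dimensions}

\begin{proposition}\label{prop:top}
Let $E$ be narrow of phase $\phi_d$, with bounded class and Hilbert polynomial of degree $d\ge1$. Then $E$ is isomorphic modulo $\sM_{d-2}$ to a bounded narrow object of phase $\phi_d$.
\end{proposition}
\begin{proof}
The object $E$ is tame of level $d$. Let $f:\PP^n\dashrightarrow\PP^d$ be general.

\emph{Step 1: a quotient of bounded order.} Work in $\sP((\phi_d-\frac12,\phi_d+\frac12])$, and put $a=\deg_dE$. Let $S_0$ be the image of $\mathrm{Ann}(E)\otimes E(-a)\to E$. It is narrow of phase $\phi_d$, and it lies in $\sN_{d-1}$ by Proposition~\ref{prop:tame}(3). Define $S_0\subset S\subset E$ by
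\[
S/S_0=(E/S_0)^{>\phi^+(E)+1/r},\qquad E_0=E/S .
\]
Then $S$ and $E_0$ are narrow of phase $\phi_d$. Since $S\subset E$,
\[
0\ge\im\bigl(e^{-i\pi\phi^+(E)}Z(S)\bigr)\ge\sin(\pi/r)\,m(S/S_0)-O(1/r)\,m(S_0).
\]
Hence $S\in\sN_{d-1}$. The map $E(-a)\to E_0(-a)$ is an epimorphism in the heart, so $\mathrm{Ann}(E)$ kills $E_0$. Thus $E_0$ has bounded $d$-order, and $f_*E_0$ is narrow of phase $\phi_d$ by Proposition~\ref{prop:projection}(1).

\emph{Step 2: $S\in\sM_{d-2}$.} On $\PP^d$ put $Z^\dagger=Z-(z-\bar z)Z'/d$, where $Z'=\partial_zZ$. Classes pulled back to $C^d$ are symmetric, so Proposition~\ref{prop:family} gives $|Z^\dagger|\le m$ for every object. Consider the additive function
\[
\Delta=\re\Bigl(e^{-i\pi\phi_d}\bigl(Z-\tfrac z{\bar z}Z^\dagger\bigr)\Bigr)=\re\Bigl(e^{-i\pi\phi_d}\bigl(1-\tfrac z{\bar z}\bigr)\bigl(Z-\tfrac zdZ'\bigr)\Bigr).
\]
Since $e^{-i\pi\phi_d}z^d$ is real, the terms in $b_d$ and $b_{d-1}$ vanish. So $\Delta(f_*E)=O(r^{d-2})$. By narrowness,
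\[
\Delta(f_*E_0)\ge\re\bigl(e^{-i\pi\phi_d}Z(f_*E_0)\bigr)-m(f_*E_0)\ge-O(r^{d-2}).
\]

For $S$ we can project to $\PP^{d-1}$. The inequality $|Z^\dagger|\le m$ there, with Proposition~\ref{prop:projection}(2) and \eqref{eq:bj}, gives
\[
\bigl|\bigl((d-1)Z-(z-\bar z)Z'\bigr)(f_*S)\bigr|\le(d-1+o(1))\,m(S).
\]
(For $d=1$ the left side is zero.) The expression in the bars is $(dZ^\dagger-Z)(f_*S)$, and $e^{-i\pi\phi_d}Z(f_*S)=(1+o(1))m(S)$. Therefore
\[
d\,\Delta(f_*S)\ge(1-\cos2\theta-o(1))\,m(S).
\]
Additivity of $\Delta$ gives $m(S)=O(r^{d-2})$. Hence $m(f_*E)\le|Z(f_*E)|+O(r^{d-2})$. Choosing $\rho$ and $\mu$ to match the rank and first Chern class, we find that $\varpi^*f_*E$ is $r^{d-2}$-balanced.

\emph{Step 3: the reflexive hull.} Choose an admissible $w$ with $\phi_d(w)=\frac12$, and put $\eps=1/8d$. Lemma~\ref{lem:transport} gives $E'\cong E$ modulo $\sM_{d-2}$ with $\sigma_w$-phases within $\eps$ of $\frac12$. So $E'\in\D^{\le0}$. Since that lemma also applies with smaller $\eps$, the object $E'$ is tame at $w$. The object $V=\varpi^*f_*E'$ is $r^{d-2}$-balanced, and generically it is a sheaf of rank $\rho$.

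Apply Lemma~\ref{lem:Gronwall} at $(ir,\dots,ir)$, and then Lemma~\ref{lem:fibres} repeatedly. For a general coordinate curve $\Gamma$ in any of the $d$ directions we get
\[
m_{ir}(V|_\Gamma)\le\rho r+O(1/r).
\]
The left side is the sum of $\sqrt{\deg^2+r^2\operatorname{rk}^2}$ over the slope HN factors of all cohomology sheaves. So $V|_\Gamma$ is a vector bundle in degree $0$ with bounded slopes. Every effective divisor meets one of these $d$ curves. Hence $V$ is a vector bundle off dimension $d-2$. Restricting its maximal destabilizing subsheaf to the curves shows that $\widetilde V=\sH^0(V)^{\vee\vee}$ has bounded $\mu_{\max}$.

Suppose that $d\ge2$, and put $w_0=re^{3\pi i/4}$. Starting from $(w_0,w_0,ir,\dots,ir)$, the same lemmas show that a general coordinate surface $\Pi$ satisfies
\[
m_{(w_0,w_0)}(V|_\Pi)\le\rho|\mu-w_0|^2+O(1).
\]
Moreover $Z_{(w_0,w_0)}(V|_\Pi)=-\rho(\mu-w_0)^2+O(1)$ and $\ch_2(V|_\Pi)=O(1)$. This charge has phase $\frac12+o(1)$, so the HN factors of integral phase have total mass $O(1)$.

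Let $V^\circ$ be the torsion-free quotient of $\sH^0(V|_\Pi)$. The fibre of $V|_\Pi\to V^\circ$ is zero-dimensional and lies in $\D^{\le0}$. Its phases are thus integers $\ge1$, whereas $V^\circ$ has phases $\le1$. So its cohomology has total length $O(1)$. Since $\widetilde V|_\Pi=(V^\circ)^{\vee\vee}$, we obtain $\ch_2(\widetilde V|_\Pi)\ge\ch_2(V^\circ)\ge-O(1)$.

The sheaf $\widetilde V$ is the pullback of $\sH^0(f_*E')^{\vee\vee}$. By Theorem~\ref{thm:classical}(2), the latter is bounded.

\emph{Step 4: return to $\PP^n$.} Let $G=\sH^0\DD_d\sH^0\DD_d\sH^0(E')$. Then $f_*G\cong\sH^0(f_*E')^{\vee\vee}$, so $G$ is pure and $\|G\|=O(1)$. The natural map $E'\to G$ is an isomorphism off dimension $d-2$. Its cone $T$ lies in $\sN_{d-1}$, by Proposition~\ref{prop:tame}(4) at $w$.

The last $\sigma_w$-HN factor of $T$ receives a nonzero map from $G$ or from $E'[1]$. By Corollary~\ref{cor:gap}, the $\sigma_w$-phases of $T$ therefore lie in $[\frac12+\frac1{2d}-o(1),\frac32+\eps]$. The length of this interval is bounded away from $1$. Also $b_d(T)=b_{d-1}(T)=0$, so $Z_w(T)=O(r^{d-2})$. Hence $T\in\sM_{d-2}$. By Remark~\ref{rem:local}, the narrow part of $G$ is the required object.
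\end{proof}

\subsection{Descending one dimension}
Given a phase $\phi$, call an integer $k$ \emph{resonant} if $\phi_k-\phi\approx j$ for some $j\in\mathbb Z$.

\begin{proposition}\label{prop:descent}
Let $E$ be narrow of phase $\phi$ with bounded class, and let $0\le k<n$. Suppose that $k+1$ is not resonant, and that $E$ is isomorphic modulo $\sN_k$ to a bounded narrow object of phase $\phi$.
\begin{enumerate}
\item If $k=0$, then $E$ is bounded.
\item If $k\ge1$ is resonant, there is a narrow object $E'$ with bounded class and $\dim E'\le k$ such that $E$ is bounded if $E'$ is.
\item If $k\ge1$ is not resonant, then $E$ is isomorphic modulo $\sN_{k-1}$ to a bounded narrow object of phase $\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
After a shift, $x=\phi_{k+1}-\phi$ satisfies $0\prec x\prec1$. The statement is invariant under duality, which replaces $(x,\delta)$ by $(1-x,1-\delta)$. So we may assume that $x+\delta\le1$, that is,
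\[
\phi_k-1\le\phi\prec\phi_{k+1}.
\]
By Proposition~\ref{prop:truncation}(2), every bounded narrow $F$ of phase $\phi$ then satisfies
\begin{equation}\label{eq:dims}
\dim\tau_{\ge1}F\le k,\qquad\dim\tau_{\ge1}\DD_k(F[2])\le k .
\end{equation}
Indeed, a cohomology sheaf of dimension greater than $k$ in degree $q$ requires $q\preceq x$ in the first case, and $q\preceq1-x$ in the second. If $k$ is not resonant, then $\phi_k-1\prec\phi$, and so $\dim\tau_{\ge1}F\le k-1$.

\emph{Step 1: normalizing the isomorphism.} Let $F$ be the given bounded object, and define $F^+$ by
\[
\DD_k(F^+[2])=\tau_{\le0}\DD_k\bigl((\tau_{\le0}F)[2]\bigr).
\]
By \eqref{eq:dims}, $F^+$ is isomorphic to $F$ modulo $\sM_k$. At $k$-points, the cone of $\tau_{\le0}F\to F^+$ lies in $\D^{\le0}$, by Matlis duality. So $\dim\tau_{\ge1}F^+\le k-1$. Proposition~\ref{prop:truncation}(2) and its dual now show that $\phi^+(F^+)\preceq\phi$, and that $(F^+)^{\prec\phi}$ has dimension at most $k-1$. Replace $F$ by $(F^+)^{\succeq\phi}$. The new $F$ is narrow of phase $\phi$, and
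\begin{equation}\label{eq:adapted}
\dim\tau_{\ge1}F\le k-1 .
\end{equation}
Let $A\in\sN_k$ be semistable of phase greater than $\phi$. Then $\Hom(A,F[1])$ injects into $\Hom(A,F^+[1])$. By Corollary~\ref{cor:gap}(2),
\begin{equation}\label{eq:depth}
\Hom(A,F[1])\ne0\quad\Longrightarrow\quad\phi(A)\le\phi_k-1+o(1)\le\phi+o(1).
\end{equation}

Represent the isomorphism by $E\to W\leftarrow F$. Put
\[
T=\cone(E\to W),\qquad S=\cone(F\to W),\qquad B=\cone(E\oplus F\to W).
\]
Then $S,T\in\sN_k$, and there are triangles $E\to S\to B$ and $F\to T\to B$. We modify $W$ twice.

If $\eta\to0$ slowly enough, then $B^{\le\phi+1-\eta}\in\sN_k$, by Lemma~\ref{lem:mass}(2). Replace $W$ by $\fib(W\to B^{\le\phi+1-\eta})$. Now $\phi^-(B)\ge\phi+1-o(1)$, and so $\phi^-(S)\ge\phi-o(1)$.

By \eqref{eq:depth} there is $\psi$ with $\phi\le\psi\le\phi+o(1)$ and $\Hom(S^{>\psi},F[1])=0$. Lift $S^{>\psi}\to S$ to $W$, and replace $W$ by the cone of the lift. We have arranged that
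\begin{equation}\label{eq:roof}
\phi^-(B)\ge\phi+1-o(1),\qquad\text{all phases of $S$ are }\phi+o(1).
\end{equation}

\emph{Step 2: $T$ and $S[1]$ are tame.} This step uses only \eqref{eq:adapted} and \eqref{eq:roof}. The phases of $T$ lie in $[\phi-o(1),\phi+1+o(1)]$. Put $F_0=\tau_{\le0}F$, $Q=\tau_{\ge1}F\in\sM_{k-1}$ and $T^-=T^{\le\phi_k-\eps}$, for small $\eps$.

The map $F_0\to T^-$ vanishes by Corollary~\ref{cor:gap}. So $T^-$ is a summand of its cone, which is an iterated extension of $Q$, $B$ and $T^{>\phi_k-\eps}[1]$. For $c=\phi_k-1-\eps/2$ this gives $\ell_c(T^-)\le\ell_c(Q)$. Hence
\begin{equation}\label{eq:low}
m(T^{\le\phi_k-\eps})=O(r^{k-1}).
\end{equation}
The remaining phases of $T\oplus S[1]$ lie in $[\phi_k-\eps,\phi_k+1-\delta+o(1)]$. Its class $[F]-[E]$ is bounded, of degree at most $k$. Taking $\eps\le\delta/2$, we get $T\oplus S[1]\in\sM_k$ from Lemma~\ref{lem:mass}(3).

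If $k=0$, then $S$ and $T$ are bounded, and hence so are $W$ and $E$. This proves (1). From now on $k\ge1$. Since $y(T\oplus S[1])=O(r^{k-1})$, the sum is tame by $(*)$. So are its summands.

\emph{Step 3: a morphism to a bounded object.} We have $\phi^-(S[1])\ge\phi_k-o(1)$. By \eqref{eq:dims} and the dual of Proposition~\ref{prop:factor}(3), the map $S[-1]\to F$ factors through a bounded object $Q'$ of dimension at most $k$. The map from $F$ to $F'=\cone(Q'\to F)$ therefore extends to $W$. Replace $F'$ by its narrow part, using Remark~\ref{rem:local}. We obtain a morphism $E\to F'$ with cone in $\sN_k$, where $F'$ is bounded and narrow of phase $\phi$.

\emph{Step 4: the resonant case.} Here $\phi\approx\phi_k-1$, so $\phi^+(T)\le\phi_k+o(1)$. By Proposition~\ref{prop:factor}(3), $F\to T$ factors through a bounded object of dimension at most $k$. Let $K$ be the fibre of the map from $F$ to that object. Then $K\to W$ lifts to $E$. Replacing $K$ by its narrow part, we get morphisms
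\[
K\to E\to F'
\]
between narrow objects of phase $\phi$, with cones $T_1,T_2\in\sN_k$. The cone $Q''$ of the composite is bounded of dimension at most $k$. In the triangle $T_1\to Q''\to T_2$, all phases are $\succeq\phi$ and $\preceq\phi+1$.

We construct a triangle $A'\to A\to Q''$ with $A,A'$ bounded, narrow of phase $\phi$, and of dimension at most $k$. Suppose that the top cohomology of $Q''$ is in degree $q\ge1$. Choose $\cO(c)^{\oplus l}[-q]\to Q''$ surjective on $\sH^q$, with $c,l=O(1)$. Some regular sequence of $n-k$ forms of bounded degree kills $Q''$. So this map factors through $\cO_Y(c)^{\oplus l}[-q]$, where $Y$ is their zero scheme. Pass to the cone and repeat.

This produces $A\to Q''$ with cone $A'[1]\in\D^{\le0}$, where $A$ is an iterated extension of objects $\cO_Y(c)[-q]$ with $q\ge1$. Lemma~\ref{lem:ci} gives $\phi^+(A)\preceq\phi\preceq\phi^-(A')$. The bounds on $Q''$ then force both objects to be narrow of phase $\phi$.

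Put $E'=\fib(A\to T_2)$. The triangles $T_2[-1]\to E'\to A$ and $A'\to E'\to T_1$ show that $E'$ is narrow. It has bounded class and dimension at most $k$. If it is bounded, then so are $T_2$ and $E$. This proves (2).

\emph{Step 5: the nonresonant case.} Now $\phi_k\prec\phi+1$, and \eqref{eq:adapted} holds automatically. Rename $F'$ as $F$, and apply Step 2 with $W=F$, $S=0$ and $B=E[1]$. Thus $T=\cone(E\to F)$ is tame, has bounded class, and satisfies \eqref{eq:low}.

Fix $\eps\le\delta/2$. Let $T_0$ be the zeroth cohomology of $T$ in the heart $\sA=\sP((\phi_k+\eps-1,\phi_k+\eps])$. The part $T^{\mathrm{up}}$ of $T$ above $\sA$ has $y\ge0$. The part $T^{\mathrm{low}}$ below $\sA$ lies in $\sM_{k-1}$. Hence
\begin{equation}\label{eq:yT}
y(T_0)\le O(r^{k-1}).
\end{equation}
By Corollary~\ref{cor:gap}, the map $F_0\to T^{\le\phi_k+\eps}$ lifts to $T_0$. By Proposition~\ref{prop:factor}(2), the lift factors through a bounded quotient $G_0$ of $\sH^0(F)$ of dimension at most $k$. Let $I$ and $J$ be the image and cokernel of $G_0^{\le\phi_k+\eps}\to T_0$ in $\sA$. They are tame. The map $G_0\to I$ is surjective at $k$-points, and its cone has phases greater than $\phi_k+\eps$. We bound $y(I)$ and $y(J)$ from below.

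Let $f:\PP^n\dashrightarrow\PP^k$ be general. Choose $c=O(1)$ and a map $\cO(c)^{\oplus\rho}\to f_*G_0$ whose composite to $f_*I$ is generically an isomorphism. The cone $U$ of the composite lies in $\sN_{k-1}$, by Proposition~\ref{prop:tame}(4). On the one hand, $U$ is an extension of $f_*I$ and $\cO(c)^{\oplus\rho}[1]$. On the other hand, it is an extension of a bounded object of $\D^{\le0}$ and $f_*\cone(G_0\to I)$. Apply Corollary~\ref{cor:gap} with $k-1$, on $\PP^k$, to the extreme HN factors of $U$. With Proposition~\ref{prop:projection}, it shows that the phases of $U$ lie in $[\phi_k+\eps-o(1),\phi_k+\delta+o(1)]$. So there is a constant $\kappa>0$ with
\begin{equation}\label{eq:yI}
y(I)\ge\kappa\,m(U)-O(r^{k-1}).
\end{equation}

Next let $0\le\eta\le\eps$ with $\phi_k+\eta\prec\phi+1$. The map $F_0\to J$ is zero, so $J$ is a summand of its cone. That cone is an iterated extension of $Q$, $E[1]$, $T^{\mathrm{up}}[1]$, $T^{\mathrm{low}}[-1]$ and $I[1]$. Only $Q$ can have phases in $(\phi_k+\eta-1,\phi_k+\eta]$. Therefore
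\begin{equation}\label{eq:yJ}
\im\bigl(e^{-i\pi(\phi_k+\eta)}Z(J)\bigr)\ge-\ell_{\phi_k+\eta-1}(J)\ge-O(r^{k-1}).
\end{equation}
With $\eta=0$, this and \eqref{eq:yT}, \eqref{eq:yI} give $U\in\sM_{k-1}$ and $y(J)=O(r^{k-1})$. We may also choose $\eta$ with $r\eta\to\infty$. The left side of \eqref{eq:yJ} equals
\[
y(J)\cos\pi\eta-\bigl(b_k(J)|z|^k+o(r^k)\bigr)\sin\pi\eta,
\]
so $b_k(J)=0$. Thus $G_0\to T_0$ is surjective at $k$-points.

Let $G$ be the image of $G_0$ in the sum of the stalks of $\sH^0(T_0)$ at $k$-points. It is zero or pure of dimension $k$. The sheaf $f_*G$ contains $\cO(c)^{\oplus\rho}$, and the quotient is a subquotient of $\sH^0(U)$. Since $\deg_{k-1}U=O(1)$, the slope of $G$ is bounded above. By Theorem~\ref{thm:classical}(1), $G$ is bounded.

Put $K=\fib(F_0\to G)\in\D^{\le0}$. By Proposition~\ref{prop:factor}(1), $F_0\to T_0$ factors through $G$. The map $G\to T_0$ is an isomorphism at $k$-points, hence modulo $\sN_{k-1}$. So $E\cong K$ modulo $\sN_{k-1}$.

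The cohomology sheaves of $K$ are subsheaves of those of $F$, so $\phi^-(K)\succeq\phi$. Off dimension $k-1$, $K$ is an extension of $F$ and the narrow part of $G[-1]$, both of which have phases $\preceq\phi$. So $K^{\succ\phi}$ has dimension at most $k-1$, and the narrow part of $K$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Let $E\neq0$ be narrow with bounded class. Then $Z(E)\ne0$, and we use induction on the degree $d$ of the Hilbert polynomial. After a shift, $E$ has phase $\phi_d$, and $E\in\sM_d$. If $d=0$, apply Lemma~\ref{lem:basic}(3). If $d=1$, apply Proposition~\ref{prop:top}, noting that $\sM_{-1}=0$.

Let $d\ge2$. The integer $d-1$ is not resonant, so by Proposition~\ref{prop:top} the hypothesis of Proposition~\ref{prop:descent} holds for $k=d-2$. In case (3) it then holds for $k-1$. We therefore reach case (1), or case (2), where the induction hypothesis applies.
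\end{proof}

\section{Passage to a smooth projective variety}\label{sec:X}

We return to ordinary objects on $X$. A set of such objects is bounded exactly when its image under $i_*$ is, because boundedness can be tested on cohomology sheaves.

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
If no $R$ works, we can choose $z_\nu\in\Sigma$ and corresponding objects $E_\nu$ with $|z_\nu|\ge\nu$ and $\|i_*E_\nu\|\ge\nu$. This contradicts Theorem~\ref{thm:sequence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
(1) For $|z|\ge R$ this is Theorem~\ref{thm:narrow}. On the remaining compact set, the Lipschitz estimate bounds $m_{\sqrt{-1}}(i_*E)$, and Theorem~\ref{thm:Pn}(3) applies.

(2) Let $E$ of class $v$ be semistable at $z\in\Sigma$, and let $A\subset E$ be a subobject of the same phase. Then $A\oplus E/A$ is semistable of class $v$. By (1), only finitely many real polynomials
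\[
h_A(z,\bar z)=\im\bigl(Z_z(A)\overline{Z_z(v)}\bigr)
\]
arise in this way. Let $\Omega\subset\Sigma$ be connected. Suppose that each $h_A$ arising at a point of $\Omega$ vanishes identically on $\Omega$. We claim that (semi)stability in class $v$ is constant on $\Omega$. This suffices, since the sign conditions on the $h_A$ cut $\Sigma$ into finitely many connected semialgebraic sets.

Semistability of $E$ is a closed condition. Suppose that $E\in\sP_z(\phi)$ with $z\in\Omega$, and let $A$ be the first HN factor of $E$ at a nearby point $z'\in\Omega$. The $\sigma_z$-HN factors of $A$ and $E/A$ have bounded mass and phases near $\phi$. The support property leaves only finitely many charges for them. So their phases equal $\phi$ once $z'$ is close enough to $z$. Then $h_A$ vanishes at $z'$, which forces $A=E$. Hence semistability is also open in $\Omega$.

If $E$ has a proper nonzero subobject $A$ of the same phase at one point of $\Omega$, then $A\oplus E/A$ is semistable throughout $\Omega$. So $E$ is nowhere stable on $\Omega$. This proves the claim.

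(3) A tail of the ray lies in one of the sets in (2). It thus suffices to compare polynomial (semi)stability with (semi)stability for all large $r$. Choose $c>0$ smaller than all the numbers $\phi_e+\lfloor e\delta\rfloor$. By Proposition~\ref{prop:truncation}, for any bounded family and all large $r$, a member lies in $\Coh^{p_\theta}(X)$ if and only if it lies in $\sP_{re^{i\theta}}((c,c+1])$.

Suppose that $E$ is (semi)stable for all large $r$. After a shift its phase tends to a number in $(c,1]$, so $E\in\Coh^{p_\theta}(X)$. Each short exact sequence in $\Coh^{p_\theta}(X)$ is exact in $\sP_{re^{i\theta}}((c,c+1])$ for large $r$. Hence $E$ is polynomially (semi)stable.

Conversely, let $E$ be polynomially (semi)stable. Along the ray, the filtration of Proposition~\ref{prop:truncation}(3) is a fixed filtration in $\Coh^{p_\theta}(X)$ with strictly decreasing limiting phases. So it has one factor, and $E$ is narrow. Suppose that $E$ fails to be (semi)stable at radii $r_\nu\to\infty$. Let $A_\nu$ be its first HN factor if it is not semistable, and a proper nonzero subobject of the same phase otherwise.

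The sequence $A_\nu\oplus E/A_\nu$ is narrow of class $v$, hence bounded by Theorem~\ref{thm:sequence}. So for almost all $\nu$, $A_\nu$ is a subobject of $E$ in $\Coh^{p_\theta}(X)$, and its Hilbert polynomial is independent of $\nu$. The sign of $h_{A_\nu}$ at radius $r_\nu$ is then its eventual sign along the ray. This contradicts polynomial (semi)stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gieseker}]
Let $\Omega=\{z\in\Sigma:|z|\ge R\}$. A subobject $A$ as in the previous proof satisfies $|Z_z(A)|\le|Z_z(v)|$ at the point where it arises. As there are finitely many possible Hilbert polynomials, for large $R$ those arising in $\Omega$ have degree at most $d$.

If $Z_z(A)$ is a constant multiple of $Z_z(v)$, then $h_A=0$. Otherwise, subtracting a real multiple of $Z_z(v)$ leaves a polynomial of degree $k<d$. Then, for some $b\ne0$,
\[
h_A=b\sin\bigl((d-k)(\pi-\theta)\bigr)r^{d+k}+O(r^{d+k-1}).
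\]
The sine is bounded away from zero on $\Theta$, so such an $h_A$ has no zero on $\Omega$ for large $R$. By the claim in the previous proof, (semi)stability in class $v$ is constant on $\Omega$. So is membership of semistable objects in $\sA_z$. Indeed, $Z_z(v)$ is constant if $d=0$, and it is never real on $\Omega$ if $d>0$ and $R$ is large.

We may therefore go far out along one ray and use Theorem~\ref{thm:walls}(3). We have $p_\theta(e)=0$ for $e\le d$. So the objects of $\Coh^{p_\theta}(X)$ with Hilbert polynomial of degree at most $d$ form the Serre subcategory of sheaves of dimension at most $d$. A semistable sheaf of dimension $d$ lies in $\sA_z$ for large $r$, and its other shifts do not.

A subsheaf of smaller dimension has larger limiting phase. For sheaves of equal dimension, the eventual order of the phases is the order of the reduced Hilbert polynomials \cite[Lemma 4.1 and Remark 2.15]{Xu}. Hence polynomial (semi)stability is Gieseker (semi)stability.

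For optimality, let $Y\subset X$ be a smooth subvariety of dimension $d\ge2$, and let $p\in Y$. The sheaf $E=\mathcal I_{p/Y}(-a)$ is Gieseker stable, and $b_{d-1}(i_*E)<0$ for large $a$. If $E$ were semistable at arbitrarily large radii, its phase there would tend to $\phi_d\le0$, by Remark~\ref{rem:local}. The sign of $b_{d-1}$ shows that it would tend to this limit from below, so it would be negative. But there is a nonzero map $\cO_p[-1]\to E$, and $\cO_p[-1]$ is stable of phase $0$. This is a contradiction.
\end{proof}

\end{document}
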